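\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\maps}{\colon}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\LD}{\mathcal{L}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Natural Operations and the Uniqueness \\ of the Lie $n$-Algebra of Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

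\begin{abstract}
\noindent
The observables on an $n$-plectic manifold form a chain complex, and there
are several ways to make this complex into a Lie algebra up to homotopy.
Baez, Hoffnung and Rogers proved that two of these are isomorphic when
$n=2$. Here we classify all the natural ones, for every $n\ge 2$. Call a
multilinear operation on observables `natural' if it commutes with
restriction to $n$-plectic submanifolds. We prove that the differential
graded operad of all natural operations is quasi-isomorphic to the Lie
operad. It follows that up to isomorphism there is just one nonabelian
natural Lie $n$-algebra of observables, weak or semistrict, and that every
natural commutative product of observables is null-homotopic. On the phase
space of the bosonic string we prove uniqueness assuming only locality.
\end{abstract}

\section{Introduction}
\label{introduction}

In classical mechanics one can write the Poisson bracket of two
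observables either as $\LD_{v_F}G$ or as $\omega(v_F,v_G)$, and the choice
makes no difference. In field theory it does. There the symplectic form
gives way to an `$n$-plectic' form $\omega$ of degree $n+1$ on a manifold
$X$, and the observables make up a chain complex $L(X)$:
\[ \Ham(X) \stackrel{d}{\longleftarrow} \Omega^{n-2}(X)
\stackrel{d}{\longleftarrow} \cdots \stackrel{d}{\longleftarrow} \Omega^0(X). \]
Here $\Ham(X)$ consists of the $(n-1)$-forms $F$ with
$dF=-\iota_{v_F}\omega$ for some vector field $v_F$. Of the two brackets,
the first now obeys only the Jacobi identity, and the second only
antisymmetry.

Baez, Hoffnung and Rogers \cite{BHR} resolved this conflict for $n=2$.
They extended each bracket to a Lie 2-algebra in the sense of Roytenberg
\cite{Roytenberg}, one `hemistrict' and one `semistrict', and proved the
two isomorphic. Much has been done since. For every $n$, Rogers
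\cite{Rogers} extended the first bracket to a differential graded (dg)
Leibniz algebra and the second to a Lie $n$-algebra. Fiorenza, Rogers and
Schreiber \cite{FRS} identified the latter with the infinitesimal
symmetries of a higher prequantum bundle. Dehling \cite{Dehling} defined
weak Lie 3-algebras and proved the isomorphism theorem for $n=3$. Borsten,
Kim and Saemann \cite{BKS} defined a weak notion for complexes of any
length, called an $E_2L_\infty$-algebra. They built one from every
multisymplectic manifold, and showed that every $E_2L_\infty$-algebra is
quasi-isomorphic to an $L_\infty$-algebra.

Each of these results concerns particular brackets, given by particular
formulas. They leave open whether some other formula could give a
different theory. They also leave open a question raised in \cite{BHR}:
is there a product making $L(X)$ into something like a Poisson algebra?
Both questions are parts of a larger one: {\it what are all the operations
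one can perform on observables?}

We should only count operations that make sense on every $n$-plectic
manifold in a coherent way. If $X\subseteq X'$ is an $n$-plectic
submanifold, an observable on $X'$ whose vector field is tangent to $X$
restricts to an observable on $X$. We call a multilinear operation
{\it natural} if it commutes with such restrictions. We do not ask it to
be continuous or given by a formula. Our results hold for every $n\ge2$:
\begin{itemize}
\item The natural operations form a dg operad whose homology is the Lie
operad, concentrated in degree zero (Thm.\ \ref{main}).
\item Any two natural Lie $n$-algebra structures on $L(X)$ that lift the
commutator of vector fields are naturally isomorphic. This holds for
semistrict Lie $n$-algebras and for each of the weak notions above
(Thm.\ \ref{classification}). The isomorphism theorems of \cite{BHR} and
\cite{Dehling} are the special case of one pair of structures, with $n=2$
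and $n=3$.
\item Every natural commutative or associative product on $L(X)$ is
null-homotopic, and a natural homotopy Poisson structure contains nothing
beyond the Lie $n$-algebra (Thm.\ \ref{product}). So for natural products
on this complex, the answer to the question of \cite{BHR} is no.
\end{itemize}
Some hypothesis like naturality is needed, as Example \ref{exotic} shows.
But for the example that motivated \cite{BHR}, much less will do. In Thm.\
\ref{string} we prove that on the phase space of the bosonic string, any
two {\it local} Lie 2-algebra structures lifting the commutator are
isomorphic, in a canonical way.

There is a long tradition of classifying natural operators \cite{KMS}.
Freed and Hopkins \cite{FH} and Navarro and Sancho \cite{NS} treat
operations on differential forms, Mikulski \cite{Mikulski} treats brackets
of Courant type, and Markl \cite{Markl} treats operations on vector
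fields. We use Markl's theorem in an essential way. The idea of computing
the homotopy type of an operad of all natural operations comes from work
on Hochschild cochains, for example that of Batanin and Markl \cite{BM}.

The new difficulty is that observables obey an overdetermined differential
equation. They cannot in general be cut off or deformed, and there is no
Darboux theorem for $\omega$. We get around this by embedding everything
in a bundle of $n$-forms, which we study in Section \ref{multisymplectic}.
In Section \ref{natural} we use this bundle to extend each natural
operation to arguments that obey no equation at all. The transgression
argument of Chern--Weil theory then gives a Poincar\'e lemma for natural
operations. Section \ref{algebras} draws the algebraic consequences,
Section \ref{strings} treats the string, and Section \ref{conclusions}
lists some remaining questions.

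\section{Multisymplectic Geometry}
\label{multisymplectic}

We fix $n\ge 2$ throughout. All manifolds are smooth, without boundary,
and of positive dimension.

\begin{definition}
An {\bf $n$-plectic manifold} is a manifold $X$ with a closed $(n+1)$-form
$\omega$ such that $\iota_u\omega\neq0$ for every nonzero tangent vector
$u$. An $(n-1)$-form $F$ on $X$ is {\bf Hamiltonian} if
$dF=-\iota_{v_F}\omega$ for a vector field $v_F$, which is then unique.
\end{definition}

Note that $\dim X\ge n+1$ and $\LD_{v_F}\omega=0$. The following standard
example has a large supply of Hamiltonian forms.

\begin{example}
\label{forms}
Let $M$ be a manifold of dimension $m\ge n+1$ with a closed $(n+1)$-form
$\omega$, possibly degenerate. Let $\wh M=\Lambda^nT^*M$, with projection
$\pi$ and zero section $z$. Let $\alpha$ be the tautological $n$-form,
whose value at the point $\xi$ is $\pi^*\xi$, and set
\[ \wh\omega=d\alpha+\pi^*\omega . \]
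An $n$-form $\xi$ on $M$ gives a vertical vector field $\xi^\uparrow$,
constant on each fiber, and $\iota_{\xi^\uparrow}\wh\omega=\pi^*\xi$. A
vector field $v$ on $M$ has a lift $v^\sharp$, obtained by letting its
flow act on $n$-forms, and $\LD_{v^\sharp}\alpha=0$. So for {\it any}
$(n-1)$-form $a$ and vector field $v$ on $M$ we have
\begin{equation}
\label{lift}
d(\pi^*a+\iota_{v^\sharp}\alpha)=-\iota_{\wh v}\,\wh\omega,
\qquad \wh v=v^\sharp-(da+\iota_v\omega)^\uparrow .
\end{equation}
\end{example}

On the other hand, the symmetries of $\wh M$ are rigid along the fibers.
Facts of this kind go back to Kijowski \cite{Kijowski}. This is where
$n\ge2$ differs from $n=1$.

\begin{prop}
\label{rigid}
The form $\wh\omega$ is $n$-plectic. If $V$ is a vector field on $\wh M$
with $\LD_V\wh\omega=0$, then:
\begin{enumerate}
\item $V$ is $\pi$-related to a vector field on $M$.
\item If $V$ is vertical, $\iota_V\wh\omega$ is the pullback of an
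$n$-form on $M$.
\item If $V$ has a zero in every fiber, then $V=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For a tangent vector $u$ to $\wh M$, write $\bar u=d\pi(u)$, and consider
the linear map $u'\mapsto\iota_{u'}\iota_u\wh\omega$. We identify vertical
vectors with elements $\xi$ of the fiber. If $u$ is vertical and nonzero,
then $\iota_u\wh\omega=\pi^*u\ne0$ and this map has rank at most $m$.

Suppose $\bar u\neq0$ and $u'$ is in the kernel. For every vertical $\xi$,
\[ 0=\iota_\xi\iota_{u'}\iota_u\wh\omega
=\pi^*(\iota_{\bar u'}\iota_{\bar u}\xi). \]
Since $2\le n\le m$, this makes $\bar u'$ a multiple of $\bar u$. So the
kernel is spanned by $u$ and the vertical $\xi$ with
$\iota_{\bar u}\xi=0$, and the rank is
$m-1+\binom{m-1}{n-1}\ge m-1+n>m$.

Thus $\wh\omega$ is nondegenerate and determines which vectors are
vertical. The local flow of $V$ therefore preserves the vertical
distribution, and since the fibers are connected, part 1 follows. If $V$
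is vertical, $\iota_V\wh\omega$ is closed and is annihilated by vertical
vectors, which gives part 2. Part 3 follows from parts 1 and 2.
\end{proof}

\section{Natural Operations}
\label{natural}

For an $n$-plectic manifold $X$, let $L(X)$ be the complex with
$L_0=\Ham(X)$ and $L_p=\Omega^{n-1-p}(X)$ for $0<p\le n-1$. We set $v_a=0$
when $a$ has positive degree. Thus $v_{da}=0$ for all $a\in L(X)$, where
$d$ is the differential of the complex.

An {\bf $n$-plectic embedding} $f\maps (X,\omega)\to(X',\omega')$ is an
embedding with $f^*\omega'=\omega$. We say $a\in L(X')$ is {\bf tangent}
to $f$ if $v_a$ is tangent to $f(X)$. In this case $f^*a\in L(X)$, and
$v_{f^*a}$ is $f$-related to $v_a$.

\begin{definition}
A {\bf natural operation} of arity $k\ge1$ is a family of linear maps
$\mu_X\maps L(X)^{\otimes k}\to L(X)$ of a fixed degree, one for each
$n$-plectic manifold, such that
\[ \mu_X(f^*a_1,\dots,f^*a_k)=f^*\mu_{X'}(a_1,\dots,a_k) \]
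whenever $f\maps X\to X'$ is an $n$-plectic embedding and the $a_i$ are
tangent to $f$. We write $\Nat_n(k)$ for the graded vector space of these
operations.
\end{definition}

\begin{example}
\label{brackets}
Any operation written in terms of $\omega$, $d$, wedge products, and
interior products with the vector fields $v_{a_i}$ is natural. This
includes the {\bf hemi-bracket} $\{a,b\}=\LD_{v_a}b$, which satisfies
$v_{\{a,b\}}=[v_a,v_b]$ and makes $L(X)$ a dg Leibniz algebra. It includes
the alternator and Jacobiator of \cite{BHR}. It also includes the brackets
\[ l_k(a_1,\dots,a_k)=-(-1)^{k(k+1)/2}\,
\iota_{v_{a_k}}\cdots\iota_{v_{a_1}}\omega \qquad (k\ge2) \]
of Rogers' Lie $n$-algebra \cite{Rogers}.
\end{example}

We shall use two known theorems. Let $\Lie(k)$ be the space of multilinear
Lie polynomials in $k$ variables.
\begin{itemize}
\item {\it The multilinear Peetre theorem} (\cite{CGD}, \cite[\S19]{KMS}).
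Suppose an $\R$-multilinear map between spaces of sections of vector
bundles on $M$ is local, meaning that its value on an open set depends
only on the arguments on that set. Then near each point it is a
differential operator of finite order.
\item {\it Markl's theorem} \cite[Sec.\ 5]{Markl}. On manifolds of a fixed
dimension $m\ge k$, every $k$-linear differential operator from vector
fields to vector fields that commutes with open embeddings is given by an
element of $\Lie(k)$.
\end{itemize}
By the first theorem, the word `differential' can be omitted from the
second. The next lemma shows in particular that the element of $\Lie(k)$
is unique.

\begin{lemma}
\label{faithful}
Let $m\ge k\ge2$ and $w\in\Lie(k)$. If $w(v_1,\dots,v_k)$ is pointwise a
multiple of $v_k$ for all vector fields $v_i$ on $\R^m$, then $w=0$.
\end{lemma}

\begin{proof}
Write $w=\sum_\sigma c_\sigma
[v_{\sigma(1)},[\dots,[v_{\sigma(k-1)},v_k]\dots]]$, summed over
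$\sigma\in S_{k-1}$. Fix $\sigma$. In coordinates $q^0,\dots,q^{m-1}$ take
$v_k=\partial_0$ and $v_{\sigma(k-j)}=q^{j-1}\partial_j$ for
$1\le j\le k-1$. Then $w(v_1,\dots,v_k)=\pm c_\sigma\partial_{k-1}$, so
$c_\sigma=0$.
\end{proof}

It is convenient to fix the degrees of the arguments, and to allow
arguments that are not observables. A {\bf type} is a list
$p=(p_1,\dots,p_k)$ with $k\ge1$ and $0\le p_i\le n-1$.

\begin{definition}
A {\bf configuration} of type $p$ on a manifold $M$ of dimension at least
$n+1$ is a list $D=(\omega;x_1,\dots,x_k)$. Here $\omega$ is a closed
$(n+1)$-form, and $x_i=(a_i,v_i)$ consists of an $(n-1-p_i)$-form and a
vector field, with $v_i=0$ if $p_i>0$. We call $D$ {\bf Hamiltonian} if
$\omega$ is $n$-plectic and $da_i=-\iota_{v_i}\omega$ whenever $p_i=0$. A
smooth map $f\maps M\to M'$ {\bf relates} $D$ to $D'$ if
$\omega=f^*\omega'$, $a_i=f^*a_i'$, and $v_i$ is $f$-related to $v_i'$.
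\end{definition}

\begin{definition}
A {\bf natural $q$-form} $N$ of type $p$ assigns a $q$-form $N(D)$ on $M$
to each Hamiltonian configuration $D$ of type $p$ on $M$. We require that
$N$ be linear in each $x_i$, and that $N(D)=f^*N(D')$ whenever an
embedding $f$ relates $D$ to $D'$.
\end{definition}

Any configuration $D$ on $M$ gives a Hamiltonian configuration $\wh D$ on
$\wh M$. It consists of $\wh\omega$ and the forms
$\pi^*a_i+\iota_{v_i^\sharp}\alpha$, with vector fields given by Eq.\
\eqref{lift} when $p_i=0$. This construction is linear in each $x_i$ and
commutes with open embeddings. We need three more of its properties. Given
an $n$-form $\theta$ on $M$, define the {\bf gauge transform}
\[ D^\theta=\bigl(\omega+d\theta;\,(a_1+\iota_{v_1}\theta,v_1),\dots,
(a_k+\iota_{v_k}\theta,v_k)\bigr). \]
Say $D$ is a {\bf retract} of $D'$ via $f\maps M\to M'$ and
$g\maps M'\to M$ if $gf=1$, $f$ relates $D$ to $D'$, and $g$ relates $D'$
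to $D$.

\begin{lemma}
\label{hat}
\begin{enumerate}
\item If $D$ is Hamiltonian, the zero section relates $D$ to $\wh D$.
\item Translation by $\theta$ in the fibers of $\wh M$ relates
$\wh{D^\theta}$ to $\wh D$.
\item If $D$ is a retract of $D'$ via $f$ and $g$, then the embedding
$\wh f(x,\xi)=(f(x),(dg_{f(x)})^*\xi)$ relates $\wh D$ to $\wh{D'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The form $\alpha$ vanishes along the zero section. Also
$\wh v_i=v_i^\sharp$, which is tangent to the zero section.

2. The translation pulls $\alpha$ back to $\alpha+\pi^*\theta$, and
$\iota_{v^\sharp}\alpha$ back to
$\iota_{v^\sharp}\alpha+\pi^*\iota_v\theta$. So it relates the forms.
Being a diffeomorphism, it also relates their Hamiltonian vector fields.

3. We have $\pi'\wh f=f\pi$, and $\wh f^*\alpha'=\alpha$ since $gf=1$.
Both $f$ and $g$ intertwine the local flows of $v_i$ and $v_i'$, so
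$v_i^\sharp$ is $\wh f$-related to $(v_i')^\sharp$. For any $n$-form $\xi$
on $M$, the field $\xi^\uparrow$ is $\wh f$-related to
$(g^*\xi)^\uparrow$. Finally
$da_i'+\iota_{v_i'}\omega'=g^*(da_i+\iota_{v_i}\omega)$ when $p_i=0$.
\end{proof}

We can now extend a natural form $N$ to all configurations, by setting
\[ \ov N(D)=z^*N(\wh D). \]
This extension is multilinear, commutes with open embeddings, and
satisfies $\ov{dN}=d\ov N$. By part 1 of the lemma it agrees with $N$ on
Hamiltonian configurations. A general embedding $M\to M'$ induces no map
$\wh M\to\wh{M'}$, so the following fact takes some work.

\begin{prop}
\label{extension}
If an embedding $f$ relates a configuration $D$ to a configuration $D'$,
then $\ov N(D)=f^*\ov N(D')$.
\end{prop}

\begin{proof}
If $D$ is a retract of $D'$ via $f$ and some $g$, this follows from part 3
of Lemma \ref{hat}, since $\wh fz=z'f$. We reach the general case by a
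limit.

We first claim that if $D_t$ is a smooth family of configurations on a
Euclidean space, the value of $\ov N(D_t)$ at the origin is continuous in
$t$. The radial homotopy gives a smooth family of $n$-forms $\theta_t$
with $d\theta_t=\omega_t$ and $\theta_t(0)=0$. The configuration
$E_t=D_t^{-\theta_t}$ has $(n+1)$-form zero. Regarding $\theta_t$ as a
section of the bundle of $n$-forms, part 2 of Lemma \ref{hat} gives
\[ \ov N(D_t)=\theta_t^*\,N(\wh{E_t}). \]
For configurations $E$ with $(n+1)$-form zero, $N(\wh E)\circ z$ is a
section of the vector bundle $z^*\Lambda^qT^*\wh M$ that depends
multilinearly and locally on $x_1,\dots,x_k$. By Peetre's theorem, its
value at the origin is a multilinear function of finite jets of the $x_i$.
Since $\theta_t(0)=z(0)$, the claim follows.

The proposition is local. So we may assume $M=\R^m$, $M'=\R^m\times\R^s$
and $f(x)=(x,0)$, and prove it at the origin. We use deformation to the
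normal cone. Let $s_t(x,y)=(x,ty)$, and for $t\ne0$ let $D_t=s_t^*D'$.
Each vector field of $D'$ has the form $(A(x,y),B(x,y))$ with $B(x,0)=0$,
and its pullback is
\[ \bigl(A(x,ty),\;t^{-1}B(x,ty)\bigr). \]
So the family $D_t$ extends smoothly to $t=0$. Moreover $D$ is a retract
of $D_0$ via $f$ and $g(x,y)=x$. For $t\neq0$, the map $s_t$ is a
diffeomorphism with $s_tf=f$, so $f^*\ov N(D_t)=f^*\ov N(D')$. Letting
$t\to0$, we get $f^*\ov N(D')=f^*\ov N(D_0)=\ov N(D)$ at the origin.
\end{proof}

\begin{prop}
\label{poincare}
For every type, the complex of natural forms is exact. That is, a closed
natural $0$-form is zero, and a closed natural $q$-form with $q>0$ is the
exterior derivative of a natural $(q-1)$-form.
\end{prop}

\begin{proof}
Given a Hamiltonian configuration $D$ on $M$, define a configuration $D^+$
on $M\times\R$ as follows. Pull back the forms, lift the vector fields
with zero $\R$-component, and then multiply $x_1$ by the coordinate $t$.
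The inclusion $j_t\maps M\to M\times\R$ at time $t$ relates
$(\omega;tx_1,x_2,\dots,x_k)$ to $D^+$. So Prop.\ \ref{extension} gives
$j_t^*\ov N(D^+)=tN(D)$. Set
\[ (hN)(D)=\int_0^1 j_t^*\,\iota_{\partial/\partial t}\ov N(D^+)\,dt . \]
This is multilinear. If an embedding $f$ relates $D$ to $D'$, then
$f\times1$ relates $D^+$ to $(D')^+$, so $hN$ is natural by Prop.\
\ref{extension}. The homotopy formula gives
\[ (dhN+hdN)(D)=j_1^*\ov N(D^+)-j_0^*\ov N(D^+)=N(D). \qedhere \]
\end{proof}

Next we find the Hamiltonian vector fields of natural forms. The key point
is that a gauge-invariant quantity cannot depend on the forms in a
configuration.

\begin{lemma}
\label{gauge}
Let $T$ be a rule assigning vector fields, or a rule assigning $n$-forms,
to all configurations of type $(0,\dots,0)$. Suppose $T$ is multilinear,
commutes with open embeddings, and has these properties:
\begin{itemize}
\item[(a)] $T(D^\theta)=T(D)$.
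\item[(b)] $T(D)=0$ if some $x_i$ has the form $(db,0)$.
\item[(c)] If $D$ is a retract of $D'$ via $f$ and $g$, then $T(D)$ equals
$dg\circ T(D')\circ f$ in the case of vector fields, and $f^*T(D')$ in the
case of forms.
\end{itemize}
Then $T(D)=T(0;(0,v_1),\dots,(0,v_k))$.
\end{lemma}

\begin{proof}
The claim is local, so by (a) we may assume $\omega=0$. Let
$M'=\Lambda^{n-1}T^*M$, with zero section $f$, projection $g$ and
tautological $(n-1)$-form $\gamma$. Define lifts as in Example
\ref{forms}, and set $u_i^t=v_i^\sharp+t\,a_i^\uparrow$. Then
$\LD_{u_i^t}\gamma=t\,g^*a_i$. So for $t\ne0$, the closed $n$-form
$\theta=t^{-1}d\gamma$ satisfies
\[ \iota_{u_i^t}\theta=g^*a_i-d(t^{-1}\iota_{u_i^t}\gamma). \]
Using (a), and then (b) and multilinearity, we obtain
\[ T\bigl(0;(0,u_1^t),\dots,(0,u_k^t)\bigr)
=T\bigl(0;(g^*a_1,u_1^t),\dots,(g^*a_k,u_k^t)\bigr). \]
Both sides are polynomial in $t$, so this also holds at $t=0$. At $t=0$
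these two configurations have $(0;(0,v_1),\dots,(0,v_k))$ and $D$,
respectively, as retracts via $f$ and $g$. Now apply (c).
\end{proof}

\begin{prop}
\label{fields}
Let $N$ be a natural $(n-1)$-form of type $p$ whose values are all
Hamiltonian. If some $p_i>0$, then $dN=0$. If all $p_i=0$, there is
$w\in\Lie(k)$ with $v_{N(D)}=w(v_1,\dots,v_k)$ for every Hamiltonian $D$.
\end{prop}

\begin{proof}
For any configuration $D$, let $V(D)$ be the Hamiltonian vector field of
$N(\wh D)$.

{\it Step 1.} Suppose that $p_i>0$, or that $p_i=0$ and $x_i=(db,0)$. We
claim $V(D)=0$. Choose a fiber metric on $\wh M$, and a smooth function
$\chi$ equal to $1$ where $|\xi|<1$ and to $0$ where $|\xi|>2$. In $\wh D$
replace the $i$th entry by $(\chi\,\pi^*a_i,0)$ in the first case, and by
$(d(\chi\,\pi^*b),0)$ in the second. The result $E$ is still Hamiltonian.
By locality and linearity $N(E)$ vanishes where $|\xi|>2$, so $v_{N(E)}=0$
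by Prop.\ \ref{rigid}. But $N(E)=N(\wh D)$ where $|\xi|<1$. Hence $V(D)$
vanishes there, and so everywhere.

If $D$ is Hamiltonian, then $dN(D)=z^*dN(\wh D)$. So this proves the first
assertion. From now on let all $p_i=0$.

{\it Step 2.} By Prop.\ \ref{rigid}, $V(D)$ projects to a vector field
$W(D)$ on $M$. We check the hypotheses of Lemma \ref{gauge} for $W$. It is
multilinear and commutes with open embeddings. Property (a) holds by part
2 of Lemma \ref{hat}, since translations cover the identity of $M$.
Property (b) is Step 1. For (c), note that for every $n$-form $\xi$ on
$M$,
\[ \iota_{\xi^\uparrow}dN(\wh D)=\pi^*\iota_{W(D)}\xi . \]
Pulling back along $\wh f$ the same identity for $D'$ and $g^*\xi$, we get
$\iota_{W(D)}\xi=f^*\iota_{W(D')}g^*\xi$ for all $\xi$. This is (c).

So $W(D)$ depends only on $v_1,\dots,v_k$. By Markl's theorem and Lemma
\ref{faithful}, in each dimension $m\ge\max(k,n+1)$ it is given by a
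unique element of $\Lie(k)$. Every configuration on $M$ is a retract of
its constant extension to $M\times\R$. So by (c), a single $w\in\Lie(k)$
gives $W$ in all dimensions.

{\it Step 3.} Write $w$ as a combination of iterated commutators, and
replace these by hemi-brackets. This gives a natural form whose
Hamiltonian vector field is $w(v_1,\dots,v_k)$. Subtracting it from $N$,
we may assume $W=0$, and we must prove $dN=0$.

By Prop.\ \ref{rigid} we now have $dN(\wh D)=\pi^*B(D)$ for a unique
$n$-form $B(D)$ on $M$. Lemma \ref{hat} and Step 1 show that $B$ satisfies
the hypotheses of Lemma \ref{gauge}. So $B(D)=B(v_1,\dots,v_k)$ depends
only on the vector fields. Consider the multilinear operator on vector
fields
\[ (v_1,\dots,v_k,u_1,\dots,u_n,u)\mapsto
B(v_1,\dots,v_k)(u_1,\dots,u_n)\,u . \]
In dimension at least $k+n+1$ it is a Lie polynomial by Markl's theorem,
and hence zero by Lemma \ref{faithful}. So $B=0$ in large dimensions, and
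by (c) in all dimensions. For Hamiltonian $D$ we conclude that
$dN(D)=z^*\pi^*B(D)=0$.
\end{proof}

We can now prove our main theorem. We regard the Lie operad as a dg operad
concentrated in degree zero, and we give multilinear maps the usual
differential $\partial\mu=d\circ\mu-(-1)^{\deg\mu}\mu\circ d$.

\begin{theorem}
\label{main}
Let $n\ge2$. For every natural operation $\mu$ of arity $k$ there is a
unique $\lambda(\mu)\in\Lie(k)$ such that
\begin{equation}
\label{symbol}
v_{\mu(a_1,\dots,a_k)}=\lambda(\mu)(v_{a_1},\dots,v_{a_k})
\end{equation}
for all $n$-plectic $X$ and all $a_i\in L(X)$. The natural operations form
a dg operad $\Nat_n$, and
\[ \lambda\maps\Nat_n\to\Lie \]
is a surjective quasi-isomorphism of dg operads.
\end{theorem}

\begin{proof}
Write $|p|=\sum p_i$. A natural operation $\mu$ amounts to a natural form
$N_p$ of type $p$ and degree $n-1-|p|-\deg\mu$, for each $p$ such that
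this degree lies between $0$ and $n-1$. The only further condition is that
the $N_p$ of degree $n-1$ have Hamiltonian values. So Prop.\ \ref{fields}
gives Eq.\ \eqref{symbol}, with $\lambda(\mu)=0$ unless $\deg\mu=0$.
Uniqueness follows from Lemma \ref{faithful}, since by Eq.\ \eqref{lift}
every vector field on $\R^m$ is the projection of a Hamiltonian one on
$\Lambda^nT^*\R^m$.

By Eq.\ \eqref{symbol}, if the $a_i$ are tangent to an embedding, so is
$\mu(a_1,\dots,a_k)$. Hence composites of natural operations are natural.
Since the differential of $L(X)$ is natural, we obtain a dg operad. Eq.\
\eqref{symbol} also shows that $\lambda$ is a morphism of operads, and
$\lambda(\partial\mu)=0$ because $v_{da}=0$. It is surjective because it
sends the hemi-bracket to the Lie bracket.

It remains to show that the kernel $K(k)$ of $\lambda$ in arity $k$ is
acyclic. This kernel consists of the operations for which the $N_p$ of
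degree $n-1$ are closed. Filter it by the subcomplexes of operations with
$N_p=0$ for $|p|<s$. The filtration is finite, and $\mu\mapsto\mu\circ d$
raises $s$. So the associated graded complex is the direct sum, over all
types $p$, of the complexes
\[ 0\to\mathcal N^0_p\stackrel{d}{\to}\cdots\stackrel{d}{\to}
\mathcal N^{n-2}_p\stackrel{d}{\to}\mathcal Z^{n-1}_p\to0 , \]
where $\mathcal N_p^q$ is the space of natural $q$-forms and
$\mathcal Z_p^q$ is the subspace of closed ones. These are exact by Prop.\
\ref{poincare}.
\end{proof}

The theorem fails for $n=1$, where the product of functions is natural.

\section{Lie $n$-Algebras}
\label{algebras}

Operads let us treat all the definitions of Lie $n$-algebra at once. We
recall what we need from \cite[Chaps.\ 6, 10]{LV} and \cite{DSV}. Let $C$
be a coaugmented dg cooperad with $C(0)=0$ and $C(1)=\R$, and let
$\Omega C$ be its cobar construction. A morphism from $\Omega C$ to a dg
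operad $P$ is the same as a {\bf twisting morphism}: a family of
equivariant maps $\kappa_k\maps C(k)\to P(k)$ of degree $-1$, for $k\ge2$,
with
\[ \partial\kappa+\kappa\star\kappa=0 . \]
Here $\star$ is the convolution pre-Lie product. For such families, the
arity $k$ part of a product involves only arities less than $k$. When
$P=\End_L$, a twisting morphism is an $\Omega C$-algebra structure on the
complex $L$.

A homomorphism in the weak sense, or $\infty$-morphism, between two such
structures is given by equivariant maps $\phi_k\maps C(k)\to\End_L(k)$ of
degree $0$, for $k\ge1$. It is an isomorphism if the chain map $\phi_1$ is
invertible, and an {\bf isotopy} if $\phi_1$ is the identity. Any family
$\phi$ with $\phi_1=1$ is an isotopy from a given $\kappa$ to a unique
structure $\phi\cdot\kappa$. This defines a group action, given by
formulas that make sense in every dg operad $P$. If $\phi=1+b$ with $b$
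concentrated in arity $k$, then
\begin{equation}
\label{action}
(\phi\cdot\kappa)_j=\kappa_j\quad(j<k),\qquad
(\phi\cdot\kappa)_k=\kappa_k-\partial b .
\end{equation}
We call a structure or a homomorphism on the complexes $L(X)$
{\bf natural} if its components lie in $\Nat_n$.

Given Thm.\ \ref{main}, the next result follows by standard obstruction
theory. Barnich, Fulp, Lada and Stasheff \cite{BFLS} use the same kind of
induction to lift a Lie bracket to a resolution.

\begin{prop}
\label{lifting}
Every twisting morphism $C\to\Lie$ equals $\lambda\kappa$ for some natural
$\Omega C$-algebra structure $\kappa$. Two natural structures
$\kappa,\kappa'$ with $\lambda\kappa=\lambda\kappa'$ are naturally
isotopic.
\end{prop}

\begin{proof}
Let $K=\ker\lambda$. Each $K(k)$ is an acyclic complex of real
representations of $S_k$, so it is equivariantly contractible. Hence
$\mathfrak g_k=\Hom_{S_k}(C(k),K(k))$ is acyclic.

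Choose any equivariant lift $\kappa$ of the given twisting morphism. Then
$R=\partial\kappa+\kappa\star\kappa$ takes values in $K$ and satisfies
$\partial R=R\star\kappa-\kappa\star R$. If $R$ vanishes in arities below
$k$, then $R_k$ is a cycle in $\mathfrak g_k$, so $R_k=\partial b$ with
$b\in\mathfrak g_k$. Replacing $\kappa_k$ by $\kappa_k-b$ makes $R$ vanish
through arity $k$. Induction gives the first claim.

Now suppose $\lambda\kappa=\lambda\kappa'$, and that $\kappa$ and
$\kappa'$ agree in arities below $k$. Then $\kappa_k-\kappa_k'$ is a cycle
in $\mathfrak g_k$, so it equals $\partial b$ with $b\in\mathfrak g_k$. By
Eq.\ \eqref{action}, $(1+b)\cdot\kappa$ agrees with $\kappa'$ through
arity $k$. Its image under $\lambda$ is unchanged, since $\lambda b=0$.
Repeat for $k=2,3,\dots$. The composite of these isotopies stabilizes in
each arity, and carries $\kappa$ to $\kappa'$.
\end{proof}

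\begin{definition}
We say $C$ is {\bf of Lie type} if $\Omega C$ vanishes in negative
degrees, its degree zero part is generated by one binary operation, called
the {\bf bracket}, and some morphism $\Omega C\to\Lie$ sends this
operation to the Lie bracket.
\end{definition}

Each of the following notions comes, together with its homomorphisms, from
a cooperad of Lie type:
\begin{itemize}
\item $L_\infty$-algebras, which on $n$-term complexes are the semistrict
Lie $n$-algebras;
\item strongly homotopy Leibniz algebras;
\item Dehling's weak Lie 3-algebras, which on 2-term complexes are
Roytenberg's Lie 2-algebras \cite{Dehling};
\item the $E_2L_\infty$-algebras of \cite{BKS}.
\end{itemize}
By Thm.\ \ref{main}, the bracket of a natural structure of Lie type
satisfies
\[ v_{[F,G]}=c\,[v_F,v_G] \]
for a unique real number $c$, which we call its {\bf level}.

\begin{theorem}
\label{classification}
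Let $n\ge2$ and let $C$ be of Lie type. The level gives a bijection from
natural $\Omega C$-algebra structures on $L(X)$, modulo natural isotopy,
to $\R$. Up to natural isomorphism there are exactly two structures: the
abelian one, with all operations of arity at least two equal to zero, and
the one of level $1$.
\end{theorem}

\begin{proof}
A morphism $\Omega C\to\Lie$ vanishes in positive degrees, so it is
determined by the image $c\,[\cdot,\cdot]$ of the bracket. Every $c$
occurs, since rescaling the bracket defines an endomorphism of $\Lie$. By
Prop.\ \ref{lifting}, every level is attained and structures of equal
level are naturally isotopic. Conversely, the brackets of isotopic
structures agree on $L_0$ modulo exact forms, so their levels are equal.

Conjugating a structure by a nonzero scalar multiplies its level by that
scalar. So all structures of nonzero level are isomorphic, while those of
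level zero are isotopic to the abelian one. The two classes are distinct,
because at level $1$ the induced bracket on $H_0(L(X))$ is nonzero for
$X=\Lambda^nT^*\R^{n+1}$.
\end{proof}

An $L_\infty$-algebra can be regarded as an algebra of any of the four
kinds listed above, and Rogers' structure has level $1$. So we obtain:

\begin{corollary}
Let $n\ge2$. Every natural structure on $L(X)$ of one of these four kinds
with $v_{[F,G]}=[v_F,v_G]$ is isomorphic to Rogers' Lie $n$-algebra, by a
natural isomorphism whose underlying chain map is the identity.
\end{corollary}

This applies in particular to every natural structure whose bracket is the
hemi-bracket, whatever its alternators and Jacobiators may be. For
example, Rogers' dg Leibniz algebra and his Lie $n$-algebra are isomorphic
as strongly homotopy Leibniz algebras for all $n$. Taking Dehling's
cooperad and $n=2,3$, we recover the isomorphism theorems of \cite{BHR}
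and \cite{Dehling}.

We turn to products. By a homotopy Poisson algebra we mean an
$\Omega C$-algebra where $C$ is the Koszul dual cooperad of the Poisson
operad. Any $L_\infty$-algebra becomes one when we set all the additional
operations equal to zero.

\begin{theorem}
\label{product}
Let $n\ge2$.
\begin{enumerate}
\item Let $\mu\maps L(X)\otimes L(X)\to L(X)$ be a natural chain map.
Suppose that $\mu$ has nonzero degree, or that it induces a commutative
product on $H_0(L(X))$ for all $X$, or that it induces an associative one
for all $X$. Then $\mu=\partial\nu$ for a natural operation $\nu$.
\item Every natural homotopy Poisson structure on $L(X)$ with
$v_{[F,G]}=[v_F,v_G]$ is naturally isotopic to Rogers' Lie $n$-algebra,
with the product and all other additional operations equal to zero.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Thm.\ \ref{main} it is enough to show $\lambda(\mu)=0$. This is
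automatic in nonzero degree. In degree zero
$\lambda(\mu)=c\,[\cdot,\cdot]$. Commutativity gives $2c\,[x,y]=0$ in
$\Lie(2)$, and associativity gives $c^2[y,[x,z]]=0$ in $\Lie(3)$. Either
way $c=0$.

2. Here $\Omega C$ vanishes in negative degrees, and its degree zero part
is generated by the bracket and a commutative product. As in part 1,
$\lambda$ kills the product. So the two structures give the same morphism
$\Omega C\to\Lie$, and Prop.\ \ref{lifting} applies.
\end{proof}

Without naturality, uniqueness can fail even when the bracket is fixed.

\begin{example}
\label{exotic}
Let $X$ be a compact, simply connected, simple Lie group with its Cartan
3-form, and let $J$ be the Jacobiator of its semistrict Lie 2-algebra. Set
$J'_{F,G,H}=J_{F,G,H}-J_{F,G,H}(1)$. Then $dJ'=dJ$. Brackets with
functions vanish, so the coherence law for $J$ is a pointwise linear
identity, and it holds for $J'$ too. We thus get a second semistrict Lie
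2-algebra with the same bracket.

In both algebras $H_0$ is the Lie algebra of Hamiltonian vector fields and
$H_1=\R$. The invariant in $H^3(H_0,\R)$ defined by Baez and Crans
\cite{BC} is represented by the value of the Jacobiator at $1\in X$. For
$J'$ this is zero. For $J$, its restriction to the left-invariant vector
fields is a nonzero multiple of the Cartan class, as in the work of Baez
and Rogers \cite{BR}. So the two algebras are not isomorphic.
\end{example}

\section{The Bosonic String}
\label{strings}

Natural structures are defined on all $n$-plectic manifolds at once. A
physicist may care about just one, and may wish to use its extra
structure. For instance, Forger and R\"omer \cite{FR} use the canonical
primitive of $\omega$ to correct the bracket. We now show that for the
string, no such local modification gives anything new.

Let $n=2$. Following \cite{BHR}, let $\Sigma=\R\times S^1$ be the
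worldsheet, let $M$ be Minkowski spacetime of dimension $m\ge2$, and let
$E=\Sigma\times M$. The phase space $X$ is the first cojet bundle of $E$.
It has coordinates $(q^i,u^a,p^i_a,e)$ and 2-plectic form
$\omega=d\theta$, where
\[ \theta=e\,dq^0\wedge dq^1+p^0_a\,du^a\wedge dq^1-p^1_a\,du^a\wedge dq^0 . \]
Write $\pi\maps X\to E$ and $\rho\maps X\to\Sigma$ for the projections. A
vector field $v$ on $E$ that projects to $\Sigma$ has a lift $v^\sharp$ to
$X$ preserving $\theta$. The next description of the observables is known
\cite{Kijowski,FR}. We include a proof because we need it for germs.

\begin{prop}
\label{germs}
Every germ of a Hamiltonian 1-form on $X$ has the form
\[ F=\iota_{v^\sharp}\theta+\pi^*\beta+df, \]
where $v$ is a germ of a vector field on $E$ that projects to $\Sigma$,
$\beta=\beta_i(q,u)\,dq^i$, and $f$ is a germ of a function on $X$.
\end{prop}

\begin{proof}
Let $w$ be a tangent vector. If $dq^i(w)\ne0$, then $\iota_w\omega$ is
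nondegenerate on the subspace where $dq^i$ and all the $dp^i_a$ vanish, so
its rank is at least $2m+2\ge6$. If $d\rho(w)=0$, then
\[ \iota_w\omega=de(w)\,dq^0\wedge dq^1+\sigma^0\wedge dq^1
-\sigma^1\wedge dq^0,\qquad
\sigma^i=dp^i_a(w)\,du^a-du^a(w)\,dp^i_a . \]
This has rank at most $4$. The rank is $4$ if $d\pi(w)\neq0$, and it is
$2$ for $\partial/\partial e$ and $\partial/\partial p^i_a$. So
$\ker d\rho$ consists of the vectors giving rank at most $4$, and
$\ker d\pi$ is spanned by those giving rank at most $2$.

The flow of $v_F$ therefore preserves both distributions, so $v_F$ locally
projects to a field $v$ as in the statement. The form
$F-\iota_{v^\sharp}\theta$ has a $\pi$-vertical Hamiltonian vector field.
So its differential is locally $\pi^*B$, for a closed 2-form $B$ that
vanishes on the fibers of $E\to\Sigma$. A local primitive of $B$ is closed
on these fibers, so after subtracting an exact form it becomes
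$\beta_i\,dq^i$. The remainder of $F$ is closed, hence locally exact.
\end{proof}

Let $\Ham$ and $C^\infty$ denote the sheaves of Hamiltonian 1-forms and of
functions on $X$. We call a multilinear map between sheaves {\bf local} if
it is defined on all open sets and commutes with restriction. The next
result takes the place of Prop.\ \ref{poincare}.

\begin{prop}
\label{local}
Let each of $S_1,\dots,S_k$ be $\Ham$ or $C^\infty$, with $k\ge1$. Every
local multilinear map from $S_1\times\cdots\times S_k$ to closed 1-forms
equals $dQ$ for a unique local multilinear map $Q$ to functions.
\end{prop}

\begin{proof}
We work with sheaves of real vector spaces. Let
$S=S_1\otimes\cdots\otimes S_k$, and let $\R_X$ be the constant sheaf.
Applying $\Hom(S,-)$ to the exact sequence
$0\to\R_X\to C^\infty\to\Omega^1_{\rm closed}\to0$, we see it is enough to
prove
\begin{equation}
\label{vanishing}
\Hom(T,\R_X)=\Ext^1(T,\R_X)=0
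\end{equation}
for $T=S$.

First let $T$ be any sheaf of modules over
$\mathcal O=\rho^{-1}C^\infty_\Sigma$, and let $N=\dim X$. Since $X$ is
orientable, Poincar\'e--Verdier duality \cite[Chap.\ III]{KS} says that
\[ \Ext^i(T,\R_X)\cong H_c^{N-i}(X,T)^* . \]
The sheaves $R^j\rho_!T$ are $C^\infty_\Sigma$-modules, so they have no
higher compactly supported cohomology. They vanish for $j>N-2$, since the
fibers of $\rho$ have dimension $N-2$. The Leray spectral sequence gives
$H^j_c(X,T)=0$ for $j>N-2$. So Eq.\ \eqref{vanishing} holds for $T$.

If $S_1=C^\infty$, then $S$ is an $\mathcal O$-module and we are done. If
$S_1=\Ham$, let $A$ be the sheaf of triples $(v,\beta,f)$ as in Prop.\
\ref{germs}. This is an $\mathcal O$-module, and it maps $\R$-linearly
onto $\Ham$. A triple in the kernel has $v=0$ and $df=-\pi^*\beta$, so it
is determined by $f$, which is an arbitrary function of $q$ alone. Thus
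the kernel is isomorphic to $\mathcal O$. Tensoring over $\R$ with
$S'=S_2\otimes\cdots\otimes S_k$ gives an exact sequence
\[ 0\to\mathcal O\otimes S'\to A\otimes S'\to S\to0 . \]
The first two terms satisfy Eq.\ \eqref{vanishing}. By the long exact
sequence for $\Ext$, so does $S$.
\end{proof}

\begin{theorem}
\label{string}
On the phase space $X$ of the bosonic string, suppose we are given two
local Lie 2-algebra structures, in Roytenberg's sense, on the complex of
sheaves $\Ham\leftarrow C^\infty$. Suppose both satisfy
$v_{[F,G]}=[v_F,v_G]$. Then there is exactly one local homomorphism from
the first to the second whose chain map is the identity, and it is an
isomorphism.
\end{theorem}

\begin{proof}
The 1-form $[F,G]-[F,G]'$ is closed. By Prop.\ \ref{local} there is a
unique local bilinear map $\Phi$ with $[F,G]'+d\Phi_{F,G}=[F,G]$. For
$\Phi$ to define a homomorphism \cite{BHR,Roytenberg}, we need
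\[ \Phi_{F,df}=[F,f]-[F,f]',\qquad \Phi_{df,F}=[f,F]-[f,F]', \]
and we need two diagrams to commute, one for the alternators and one for
the Jacobiators. Each of these four conditions equates two local
multilinear maps to functions, and in each case the two maps have the same
differential. For the displayed equations this is because the brackets are
chain maps. For the diagrams it is because the two paths have the same
source and target. So all four hold, by the uniqueness in Prop.\
\ref{local}. Exchanging the two structures gives a homomorphism in the
other direction, which is an inverse by uniqueness.
\end{proof}

So the isomorphism of \cite{BHR}, with $\Phi_{F,G}=\iota_{v_F}G$, is the
only local one between the hemistrict and semistrict structures that has
the identity as its chain map. Every other local structure lifting the
commutator is isomorphic to these two.

\section{Conclusions}
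\label{conclusions}

Up to homotopy, the only natural operations on the observables of an
$n$-plectic manifold are iterated brackets. We end with three questions
that our methods do not settle.

\begin{itemize}
\item Our notion of naturality compares manifolds of different dimensions.
What happens if we fix the dimension and use only open embeddings? Even
for vector fields there are exotic operations in low dimensions
\cite{Markl}, so the answer may be larger than the Lie operad.

\item Does Thm.\ \ref{string} extend to the phase spaces of field theories
with $n>2$? The vanishing argument for $\mathcal O$-modules works in any
dimension. However, for $n>2$ it does not by itself give local primitives
for forms of higher degree.

\item Thm.\ \ref{product} shows that a nontrivial natural product requires
more observables than $L(X)$ contains. Richter \cite{Richter} has proposed
using forms associated to multivector fields. What is the operad of
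natural operations on such a larger complex?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BC} J.\ Baez and A.\ Crans, Higher-dimensional algebra VI: Lie
2-algebras, {\sl Theory Appl.\ Categ.} {\bf 12} (2004), 492--528.

\bibitem{BHR} J.\ Baez, A.\ Hoffnung and C.\ Rogers, Categorified
symplectic geometry and the classical string, {\sl Comm.\ Math.\ Phys.}
{\bf 293} (2010), 701--725. Also available as arXiv:0808.0246.

\bibitem{BR} J.\ Baez and C.\ Rogers, Categorified symplectic geometry and
the string Lie 2-algebra, {\sl Homology Homotopy Appl.} {\bf 12} (2010),
221--236.

\bibitem{BFLS} G.\ Barnich, R.\ Fulp, T.\ Lada and J.\ Stasheff, The sh
Lie structure of Poisson brackets in field theory, {\sl Comm.\ Math.\
Phys.} {\bf 191} (1998), 585--601.

\bibitem{BM} M.\ Batanin and M.\ Markl, Crossed interval groups and
operations on the Hochschild cohomology, {\sl J.\ Noncommut.\ Geom.}
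{\bf 8} (2014), 655--693.

\bibitem{BKS} L.\ Borsten, H.\ Kim and C.\ Saemann,
$E_2L_\infty$-algebras, generalized geometry, and tensor hierarchies,
available as arXiv:2106.00108.

\bibitem{CGD} M.\ Cahen, S.\ Gutt and M.\ De Wilde, Local cohomology of
the algebra of $C^\infty$ functions on a connected manifold, {\sl Lett.\
Math.\ Phys.} {\bf 4} (1980), 157--167.

\bibitem{Dehling} M.\ Dehling, On weak Lie 3-algebras, available as
arXiv:1710.11104.

\bibitem{DSV} V.\ Dotsenko, S.\ Shadrin and B.\ Vallette, Pre-Lie
deformation theory, {\sl Mosc.\ Math.\ J.} {\bf 16} (2016), 505--543.

\bibitem{FRS} D.\ Fiorenza, C.\ Rogers and U.\ Schreiber,
$L_\infty$-algebras of local observables from higher prequantum bundles,
{\sl Homology Homotopy Appl.} {\bf 16} (2014), 107--142.

\bibitem{FR} M.\ Forger and H.\ R\"omer, A Poisson bracket on
multisymplectic phase space, {\sl Rep.\ Math.\ Phys.} {\bf 48} (2001),
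211--218. Also available as arXiv:math-ph/0009037.

\bibitem{FH} D.\ Freed and M.\ Hopkins, Chern--Weil forms and abstract
homotopy theory, {\sl Bull.\ Amer.\ Math.\ Soc.} {\bf 50} (2013),
431--468.

\bibitem{KS} M.\ Kashiwara and P.\ Schapira, {\sl Sheaves on Manifolds},
Springer, Berlin, 1990.

\bibitem{Kijowski} J.\ Kijowski, A finite-dimensional canonical formalism
in the classical field theory, {\sl Comm.\ Math.\ Phys.} {\bf 30} (1973),
99--128.

\bibitem{KMS} I.\ Kol\'a\v r, P.\ Michor and J.\ Slov\'ak, {\sl Natural
Operations in Differential Geometry}, Springer, Berlin, 1993.

\bibitem{LV} J.-L.\ Loday and B.\ Vallette, {\sl Algebraic Operads},
Springer, Berlin, 2012.

\bibitem{Markl} M.\ Markl, Natural differential operators and graph
complexes, {\sl Diff.\ Geom.\ Appl.} {\bf 27} (2009), 257--278. Also
available as arXiv:math/0612183.

\bibitem{Mikulski} W.\ Mikulski, On the twisted Dorfman--Courant like
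brackets, {\sl Opuscula Math.} {\bf 40} (2020), 703--723.

\bibitem{NS} J.\ Navarro and J.\ B.\ Sancho, Natural operations on
differential forms, available as arXiv:1412.0840.

\bibitem{Richter} M.\ Richter, Towards homotopy Poisson-$n$ algebras from
$N$-plectic structures, preprint, 2015.

\bibitem{Rogers} C.\ Rogers, $L_\infty$-algebras from multisymplectic
geometry, {\sl Lett.\ Math.\ Phys.} {\bf 100} (2012), 29--50. Also
available as arXiv:1005.2230.

\bibitem{Roytenberg} D.\ Roytenberg, On weak Lie 2-algebras, available as
arXiv:0712.3461.

\end{thebibliography}
\end{document}
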